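\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remarkk}[theo]{Remark}
\newenvironment{rem}{\begin{remarkk}\rm}{\end{remarkk}}
\newenvironment{proof}[1][Proof]{\par{\em #1.}\ }{\hfill Q.E.D.\par\bigskip}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title{Abelian quotients of products of curves\\ without holomorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Since the work of Campedelli and Godeaux one knows that a variety without
holomorphic forms of positive degree can be of general type. An economical way
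to obtain such surfaces, due to Beauville, is to divide a product of two curves
by a free action of a finite group $G$. Catanese \cite{cat00} studied these
quotients for any number of curves of genus at least two, and named them
varieties isogenous to a higher product.

For surfaces with $p_g=q=0$ and a product action of an abelian group, Bauer and
Catanese \cite{BC} proved that the possible groups are exactly
$$(\ZZ/2)^3,\qquad(\ZZ/2)^4,\qquad(\ZZ/3)^2,\qquad(\ZZ/5)^2 .$$
The classification was extended to all finite groups in \cite{BCG}, and
singular quotient surfaces were studied in \cite{BP}.

In higher dimension a new difficulty appears: one cannot assume that $G$ acts
faithfully on each curve. Under this extra assumption Frapporti and Gleissner
classified the threefolds with $\chi(\OO)=-1$ (\cite{FG}, \cite{Gl}). Rigid
quotients are studied without it by Fallucca, Gleissner and Ruhland \cite{FGR}.
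Ruhland \cite{Ru} determined the abelian groups of the rigid quotients by
product actions, with no condition on the invariants. He also showed that, with
more than two curves, a freely acting abelian group can permute the factors.

A further motivation comes from the {\em fake} $(\PP^1)^n$, the smooth compact
quotients of the polydisc having the Betti numbers of $(\PP^1)^n$.
D\v{z}ambi\'c \cite{Dz} proved that those defined by irreducible lattices are
finite in number, and raised the problem of constructing examples which are
isogenous to a product without being products of surfaces. With Thillaisundaram
\cite{DT} he obtained non-existence results for $n\geq4$, under additional
conditions on $G$.

Let us call $X$ {\em acyclic} if $h^{k,0}(X)=0$ for all $k>0$; for a surface
this means $p_g=q=0$. We extend the theorem of Bauer and Catanese to every
dimension. We assume neither that $G$ preserves the factors nor that it acts
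faithfully on them.

\begin{theo}\label{main}
Let $X=(C_1\times\dots\times C_n)/G$ be a minimal realization of an acyclic
variety isogenous to a higher product, with $G$ abelian. Then $G$ preserves the
factors, and
$$X=X_2\times X_3\times X_5,\qquad
G=(\ZZ/2)^{\rho_2}\times(\ZZ/3)^{\rho_3}\times(\ZZ/5)^{\rho_5},$$
where $X_p$ is the quotient of a product of an even number $n_p\geq0$ of the
curves by $(\ZZ/p)^{\rho_p}$. If $n_p=0$ then $\rho_p=0$, and otherwise
\begin{itemize}
\item $n_2+1\leq\rho_2\leq4n_2-5$, or $(n_2,\rho_2)=(2,4)$;
\item $n_3\leq\rho_3\leq2n_3-2$;
\item $\rho_5=n_5$.
\end{itemize}
Conversely, every such choice of the numbers $n_p,\rho_p$ with
$n=n_2+n_3+n_5>0$ is realized by an acyclic variety which is a fake
$(\PP^1)^n$.
\end{theo}

For $n=2$ we recover the four groups above. For $n=4$ there are sixteen groups.
Six of them, namely $(\ZZ/2)^\rho$ with $\rho=5,9,10,11$ and $(\ZZ/3)^\rho$ with
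$\rho=5,6$, are not products of two groups from the list for surfaces. Letting
$n$ vary we obtain:

\begin{cor}
A nontrivial abelian group occurs in some dimension if and only if it is
$(\ZZ/2)^a\times(\ZZ/3)^b\times(\ZZ/5)^c$ with $a\neq1,2$, $b\neq1,3$ and $c$
even.
\end{cor}

The examples also solve the problem of D\v{z}ambi\'c.

\begin{theo}\label{fake}
For every even $n\geq2$ there is a rigid fake $(\PP^1)^n$, isogenous to a higher
product, which is not a product of varieties of smaller dimension.
\end{theo}

After the preliminaries of section 2, we determine in section 3 the branching
of the curves and exclude the actions which permute them. In section 4 we pass
to linear algebra over $\FF_p$ and bound the $\rho_p$. The last section contains
the examples. No computer calculation is used. We do not treat non abelian
groups, and we do not count the families belonging to a given group.

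\section{Basic facts on varieties isogenous to a product}

We work over $\CC$. Let $Z=C_1\times\dots\times C_n$ be a product of smooth
projective curves of genera $g_i\geq2$. Every automorphism of $Z$ permutes the
factors (cf.\ \cite{cat00}).

\begin{definition}
If a finite group $G\subset\Aut(Z)$ acts freely, $X=Z/G$ is {\em isogenous to a
higher product}. The action is {\em unmixed} if $G\subset\prod\Aut(C_i)$. The
realization is {\em minimal} if, for each $i$, the group $K_i=G\cap\Aut(C_i)$ of
elements acting only on the $i$-th factor is trivial.
\end{definition}

Minimality is just a normalization, achieved on replacing $C_i$ by $C_i/K_i$ and
$G$ by $G/\prod K_i$. In the unmixed case the minimal realization is unique
(\cite{FGR}, theorem 2.8).

Since $\chi(\OO)$ is multiplicative in unramified coverings,
\begin{equation}\label{div}
\mbox{the order of a group acting freely on $\textstyle\prod C_i$ divides }
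\textstyle\prod(g_i-1).
\end{equation}
If $X$ is acyclic, then $\chi(\OO_X)=1$, so that
\begin{equation}\label{order}
n\mbox{ is even},\qquad|G|=\prod_{i=1}^n(g_i-1).
\end{equation}

Abelian groups will be written additively. Let $C$ have genus $g\geq2$, and let
$A\subset\Aut(C)$ be abelian with $C/A=\PP^1$. We use the following standard
facts (Riemann's existence theorem and the formulae of Hurwitz and
Chevalley--Weil; see \cite{FG}, section 2).

\begin{itemize}
\item Such coverings with $r$ given branch points correspond to systems
$(a_1,\dots,a_r)$ of nonzero generators of $A$ with sum zero. The nontrivial
stabilizers are the groups $\langle a_j\rangle$. The sequence
$(m_1,\dots,m_r)$ of the orders of the $a_j$ is the {\em type} of the covering;
we write $(m^r)$ for $(m,\dots,m)$.
\item The exponent $e$ of $A$ is the least common multiple of any $r-1$ of the
$m_j$, and $|A|$ divides $m_1\cdots m_r/e$. Moreover
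\begin{equation}\label{hurwitz}
\frac{|A|}{g-1}=\frac{2e}{t},\qquad\mbox{where }\
t:=(r-2)e-\sum_j\frac{e}{m_j}\ \mbox{ is a positive integer.}
\end{equation}
\item Let $\psi\colon A\to\QQ/\ZZ$ be a nonzero character. Its {\em weight}
$w(\psi)$ is the number of $j$ with $\psi(a_j)\neq0$. With the appropriate sign
convention for eigenspaces, and braces denoting fractional parts,
\begin{equation}\label{cw}
\dim H^1(C,\OO)_\psi=\sum_j\{\psi(a_j)\}-1,\qquad
\dim H^1(C,\CC)_\psi=w(\psi)-2.
\end{equation}
The action of $A$ on $H^1(C,\OO)$ is faithful.
\end{itemize}

From here to the end of section 3, $X=Z/G$ is acyclic and $G$ is abelian. Let
$G^i\subset G$ be the subgroup preserving the $i$-th factor, and $G_i$ its image
in $\Aut(C_i)$. Let $Z_i$ be the product of the $k_i=[G:G^i]$ factors in the
orbit of the $i$-th one, and write $Z=Z_i\times Z_i'$.

\begin{rem}\label{orbit}
An element of $G$ carrying one factor of $Z_i$ to another commutes with $G^i$.
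So we can identify $Z_i$ with $C_i^{k_i}$ in such a way that $G^i$ acts
diagonally. From $H^1(C_i,\OO)^{G_i}\cong H^1(Z_i,\OO)^G=0$ we get
$C_i/G_i=\PP^1$.

An element $\gamma\notin G^i$ of prime order $p$ always has a fixed point on
$Z_i$. Indeed it permutes the factors of $Z_i$ in cycles of length $p$, and on
each cycle it fixes the points $(x,\gamma x,\dots,\gamma^{p-1}x)$.
\end{rem}

\begin{lemma}\label{free}
Each $G_i$ contains an element of prime order without fixed points on $C_i$. In
particular $g_i\geq3$.
\end{lemma}

\begin{proof}
Otherwise every element of prime order of $G$ has a fixed point on $Z_i$, so $G$
acts freely on $Z_i'$. By the holomorphic Lefschetz formula,
$\sum(-1)^kH^k(Z_i',\OO)$ is then a nonzero multiple of the regular
representation. Thus every character of $G$ occurs in $H^*(Z_i',\OO)$. The
product of an eigenvector in $H^1(Z_i,\OO)$ with a class of the opposite
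character on $Z'_i$ is a nonzero invariant class of positive degree, a
contradiction. The last assertion follows from (\ref{div}).
\end{proof}

\section{The possible coverings}

Number the curves so that $C_1,\dots,C_m$ represent the orbits of $G$ on the
factors, and put $G^0=\bigcap_iG^i$. We begin by showing that $G^0$ is as large
as (\ref{div}) permits.

\begin{lemma}\label{G0}
The group $G^0$ acts freely on $C_1\times\dots\times C_m$ and has order
$\prod_{i\leq m}(g_i-1)$. For each $i$, either $k_i=1$, or $k_i=2$ and $g_i=3$.
In particular $2G\subset G^0$.
\end{lemma}

\begin{proof}
Freeness holds because $G^0$ acts diagonally on each $Z_i$. By (\ref{div}) and
(\ref{order}),
$$\prod_{i\leq m}(g_i-1)^{k_i}=|G|\leq|G^0|\prod_{i\leq m}k_i
\leq\prod_{i\leq m}k_i(g_i-1).$$
For $g\geq3$ we have $(g-1)^{k-1}\geq k$, with equality only if $k=1$ or
$(k,g)=(2,3)$. Hence equality holds throughout.
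\end{proof}

Let $e_i,t_i$ be the numbers $e,t$ of the covering $C_i\to C_i/G_i$.

\begin{lemma}\label{t}
For all $i$ we have $t_i\leq2$.
\end{lemma}

\begin{proof}
All indices are at most $m$. The group $Q=(\prod G_i)/G^0$ has order
$\prod2e_i/t_i$. Put $J=\{i:t_i=1\}$ and fix a prime $p$. For $i\notin J$ choose
a subgroup $I_i\subset G_i$ which fixes a point and whose order is the $p$-part
of $e_i$. Let $B=\prod_{i\in J}G_i\times\prod_{i\notin J}I_i$.

The group $B\cap G^0$ fixes a point of $\prod_{i\notin J}C_i$, so it acts freely
on $\prod_{i\in J}C_i$. As $B/(B\cap G^0)$ embeds in $Q$, the order of $B$
divides $|Q|\prod_{i\in J}(g_i-1)$. By (\ref{hurwitz}) this says that
$\prod_{i\notin J}2e_i/t_i$ is an integer divisible by $\prod_{i\notin J}|I_i|$.
Since $p$ is arbitrary, it is divisible by $\prod_{i\notin J}e_i$. Therefore
$t_i=2$ for all $i\notin J$.
\end{proof}

\begin{lemma}\label{types}
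The group $G^0$ has no element of order $4$, and the type of $C_i\to C_i/G_i$ is
one of
$$(2^5),\quad(2^6),\quad(3^4),\quad(5^3),\quad(3,6,6),\quad(2,2,4,4).$$
\end{lemma}

\begin{proof}
We list the types with $t\in\{1,2\}$. If $e=2$, then $t=r-4$ and we get $(2^5)$,
$(2^6)$. Let $e>2$; then at least two $m_j$ exceed $2$.

1) $r\geq4$. Here $t\geq(r-2)e/2-2e/3$, whence $r=4$ and $e\leq6$. The values
$e=3,4,6$ give only $(3^4)$, $(2,2,4,4)$, $(2,2,3,3)$, while $e=5$ gives $t=6$.

2) $r=3$. The numbers $d_j=e/m_j$ are pairwise coprime; let $d_1$ be the
largest. If $d_1=1$, then $t=e-3$ and we get $(4^3)$, $(5^3)$. Let $d_1\geq2$.
Since $d_2d_3$ divides $m_1$, we have $d_2+d_3\leq m_1+1$, and so
$t\geq(m_1-1)(d_1-1)-2$. Thus $e=m_1d_1\in\{4,6,8,9,10\}$. Solving
$e-d_1-d_2-d_3\in\{1,2\}$ we find $(2,6,6)$, $(3,6,6)$, $(2,8,8)$, $(2,5,10)$.

For $(2,2,3,3)$, $(2,6,6)$ and $(2,5,10)$, the bound $|G_i|\leq m_1\cdots m_r/e$
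gives $g_i=2$. For $(4^3)$, either $g_i=2$, or $G_i=(\ZZ/4)^2$ and its three
involutions are the $2a_j$. Lemma \ref{free} excludes these four types.

For $(2,2,4,4)$ and $(2,8,8)$ the group $2G_i=\langle2a_r\rangle$ fixes a point.
For the other five remaining types $G_i$ has no element of order $4$. So if
$\gamma\in G^0$ had order $4$, then $2\gamma$ would have a fixed point on every
curve, which is impossible. As $2G\subset G^0$, there is no element of order $8$
in $G$, and this rules out $(2,8,8)$.
\end{proof}

Next we get rid of the mixed actions.

\begin{prop}
The action of $G$ is unmixed.
\end{prop}

\begin{proof}
Suppose that $k_i=2$. Then $Z_i=C\times C$, where $C=C_i$ has genus $3$. Choose
$\sigma\in G\setminus G^i$. The types $(3^4)$, $(5^3)$, $(3,6,6)$ have $g-1$
odd, so either the type is $(2,2,4,4)$ or $G_i$ has exponent $2$.

a) The type is $(2,2,4,4)$. Then $G_i\cong\ZZ/2\times\ZZ/4$, and one of its
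three involutions has no fixed points. Let $\psi$ be a character vanishing on
this involution and not on the other two. It is nonzero on $a_1,a_2,2a_3$. Hence
$\psi\neq-\psi$, and by (\ref{cw}) there are eigenvectors $v,v'\in H^1(C,\OO)$
for $\psi$ and $-\psi$. The class $v\otimes v'+\sigma^*(v\otimes v')$ in
$H^2(C\times C,\OO)$ is $G$-invariant. It is nonzero, since its two terms belong
to different characters of $G_i\times G_i$. This contradicts acyclicity.

b) $G_i$ has exponent $2$, and $2\sigma$ acts nontrivially on $C$. Take an
eigenvector $v\in H^1(C,\OO)$ of $G_i$ with $(2\sigma)^*v=-v$, and pull it back
from the first factor. The nonzero class $v\cup\sigma^*v$ is $G^i$-invariant,
and $\sigma^*$ takes it to $\sigma^*v\cup(-v)=v\cup\sigma^*v$. Again $X$ is not
acyclic.

c) $2\sigma$ acts trivially on $C$. Extend the action of $G^i$ on $C$ to $G$ by
letting $\sigma$ act trivially. Then $G$ acts freely on $C\times Z_i'$. For
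$G^i$ this is clear, and an element of prime order outside $G^i$ has no fixed
point on $Z_i'$, by remark \ref{orbit}. Now (\ref{div}) and (\ref{order}) say
that $|G|$ divides $|G|/2$, which is absurd.
\end{proof}

We can now prove the first part of theorem \ref{main}.

\begin{theo}\label{split}
Every covering $C_i\to C_i/G_i$ has type $(2^5)$, $(2^6)$, $(3^4)$ or $(5^3)$.
Consequently $X=X_2\times X_3\times X_5$, where $X_p$ is an acyclic quotient of
a product of an even number of curves by an elementary abelian $p$-group.
\end{theo}

\begin{proof}
Since $G=G^0$ has no element of order $4$, the type $(2,2,4,4)$ does not occur.

Let $N_k\subset G_k$ be the subgroup of elements of order prime to $3$, and $G'$
the Sylow $3$-subgroup of $G$. If $\gamma\in G'$ fixes a point of
$\prod C_k/N_k$, then $\gamma+\nu$ fixes a point of $Z$ for some
$\nu\in\prod N_k$. Being a multiple of $\gamma+\nu$, the element $\gamma$ fixes
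the same point, so $\gamma=0$. Thus $X'=(\prod C_k/N_k)/G'$ is a free quotient.
It is dominated by $X$, hence acyclic. If some $C_i$ had type $(3,6,6)$, then
$C_i/N_i\to\PP^1$ would have type $(3,3,3)$, so $C_i/N_i$ would be elliptic and
$\chi(\OO_{X'})=0$. This proves the first assertion.

Each $G_i$ is now an elementary abelian $p$-group with $p\in\{2,3,5\}$, and the
Sylow $p$-subgroup of $G$ acts only on the curves belonging to $p$. This gives
the decomposition. The factors are acyclic, and have even dimension by
(\ref{order}).
\end{proof}

\section{The order of the group}

By theorem \ref{split} we may assume that $G=(\ZZ/p)^\rho$ with
$p\in\{2,3,5\}$. It is convenient to describe $X$ through the Galois covering
$X\to\prod C_i/G_i=(\PP^1)^n$.

\begin{definition}
A {\em $p$-system} consists of an $\FF_p$-vector space $V$ and $n\geq1$
sequences $F_1,\dots,F_n$ of vectors, called {\em blocks}, which together span
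$V$ and satisfy the following conditions.

1) Each block has sum zero. Its length is $3$ if $p=5$, is $4$ if $p=3$, and is
$5$ or $6$ if $p=2$ (we then speak of {\em pentads} and {\em hexads}).

2) Every {\em transversal}, that is, every choice of one entry from each block,
is linearly independent.

3) $\dim V=n+h$, where $h$ is the number of pentads.

Writing $G_i$ for the span of $F_i$, the {\em rank} of the system is
$\sum\dim G_i-\dim V$. The {\em weight} of $\psi\in V^*$ on a block is the
number of its entries on which $\psi$ is nonzero. The system is {\em good} if
every $\psi\neq0$ has weight $2$ on some block.
\end{definition}

\begin{prop}\label{dict}
1) An acyclic $X$ with minimal realization $Z/G$, $G=(\ZZ/p)^\rho$, gives a
$p$-system of rank $\rho$ with $n$ blocks, spanning the groups $G_i$. If $p=2$
this system is good.

2) A good $p$-system of rank $\rho$ with $n$ blocks gives a minimal realization,
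with group $(\ZZ/p)^\rho$, of an acyclic fake $(\PP^1)^n$.
\end{prop}

\begin{proof}
Given $X$, put $V=(\bigoplus G_i)/G$. By minimality $G_i$ embeds in $V$; let
$F_i$ be the system of generators of $C_i\to C_i/G_i$. A nonzero element of $G$
with a fixed point is the same as a nontrivial linear relation in a transversal.
The dimension of $V$ is given by (\ref{order}) and (\ref{hurwitz}).

Conversely, the blocks of a $p$-system define $G_i$-coverings $C_i\to\PP^1$ of
genus at least $2$. The group $G=\ker(\bigoplus G_i\to V)$ acts freely on
$\prod C_i$, and the realization is minimal.

In both situations the K\"unneth formula gives
$$H^*(X,\CC)=\bigoplus_{\psi\in V^*}\ \bigotimes_{i=1}^n
H^*(C_i,\CC)_{\psi|G_i},$$
and the summand of $\psi=0$ is the cohomology of $(\PP^1)^n$. By (\ref{cw}) the
summand of $\psi$ vanishes exactly when $\psi$ has weight $2$ on some block.
This proves 2). For $p=2$ the same criterion holds for the summands of
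$H^*(X,\OO)$, because the first dimension in (\ref{cw}) is then $w(\psi)/2-1$.
\end{proof}

For all three primes, (\ref{hurwitz}) and lemma \ref{free} show that $g_i-1$ is
a power of $p$ different from $1$. Hence (\ref{order}) yields
\begin{equation}\label{lower}
\rho\geq n .
\end{equation}

\subsection{$G=(\ZZ/5)^\rho$}

Here $\dim G_i\leq2$, so $\rho\leq2n-n$. Together with (\ref{lower}) this gives
$\rho=n$.

\subsection{$G=(\ZZ/3)^\rho$}

We use Rado's theorem \cite{Ra}: finitely many finite subsets of a vector space
have a linearly independent transversal if and only if, for each $k$, any $k$ of
them span a subspace of dimension at least $k$.

\begin{theo}\label{three}
A $3$-system with $n$ blocks has rank at most $2n-2$. Hence
$n\leq\rho\leq2n-2$.
\end{theo}

\begin{proof}
Put $\delta_i=3-\dim G_i\geq0$ and $\delta=\sum\delta_i$. We have to prove
$\delta\geq2$. Take a system with $\delta\leq1$ and $n$ minimal; since
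$\dim G_i\leq n$, we have $n\geq3$. Call a block with $\delta_i=0$ a
{\em quadrangle}. Any three entries of a quadrangle are independent. The
minimality of $n$ has two consequences.

(i) For $0<k<n$, no $k$ blocks span a space of dimension $\leq k$. Indeed they
would form a smaller counterexample.

(ii) Each entry $a$ of $F_k$ lies in at least $2-\delta+\delta_k$ of the spaces
$G_i$ with $i\neq k$. Indeed the other blocks form a $3$-system in
$V/\langle a\rangle$, and $\dim G_i$ drops by one exactly when $a\in G_i$.

We claim that two quadrangles never have the same span. Suppose that $F_1,F_2$
are quadrangles with $G_1=G_2$. The span of a transversal of $F_3,\dots,F_n$ has
codimension $2$, so it contains a point $u$ of the projective plane $\PP(G_1)$.
This point lies on neither quadrangle, and none of the four lines through $u$
meets both of them. Hence two of these lines contain two points of $F_1$ each,
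and the other two cover $F_2$. Choose coordinates $x,y,z$ in which $F_1$
consists of the points $(\pm1:\pm1:1)$. Then $u$, being the intersection of two
opposite sides, is a coordinate point, and $F_2$ lies on the two coordinate
lines through $u$. If two coordinate points had this property, $F_2$ would lie
in the union of a line and a point. So $u$ does not depend on the transversal.
Therefore $F_3,\dots,F_n$ and a vector representing $u$ have no independent
transversal, and Rado's theorem contradicts (i). The claim follows.

Let $N$ be the number of pairs consisting of an entry of a quadrangle $F_k$ and
a space $G_i$, $i\neq k$, which contains it. By the claim, $G_i$ contains at
most two entries of $F_k$. Moreover $G_i$ contains entries of at most
$\dim G_i-1$ blocks other than $F_i$, since transversals are independent.

If $\delta=0$, this gives $N\leq4n$, whereas $N\geq8n$ by (ii).

If $\delta=1$, say $\delta_1=1$, then (ii) gives $N\geq4(n-1)$. By (ii) again,
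two of the spaces $G_2,\dots,G_n$ contain an entry of $F_1$. Each of these two
contributes at most $2$ to $N$, and so does $G_1$. Thus
$N\leq6+4(n-3)<4(n-1)$, a contradiction.
\end{proof}

\subsection{$G=(\ZZ/2)^\rho$}

This case is the most delicate one. We first show that the hexads can be put in
triangular form. For $m=0$ the next lemma amounts to the known fact that a
matrix over $\FF_2$ with all principal minors equal to $1$ is triangular up to a
permutation (cf.\ \cite{MP}). Let $K$ be an algebraic closure of $\FF_2$.

\begin{lemma}\label{flag}
Let $V$ be an $\FF_2$-vector space of dimension $m+s$, let
$\Omega\in\Lambda^mV$, and let $H_1,\dots,H_s\subset V$ be nonempty sets such
that $\Omega\wedge h_1\wedge\dots\wedge h_s\neq0$ for all $h_k\in H_k$. Let
$A_k$ be the affine span of $H_k$ in $V\otimes K$. Then:

1) $\Omega\wedge h_1\wedge\dots\wedge h_s$ is constant on
$A_1\times\dots\times A_s$;

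2) after renumbering the $H_k$, there is a flag $V_0\subset\dots\subset V_s=V$
with $\dim V_k=m+k$ and $H_k\subset V_k\setminus V_{k-1}$.
\end{lemma}

\begin{proof}
The space $\Lambda^{m+s}V$ has only one nonzero element, so 1) follows from
multilinearity. In particular all transversals of the $A_k$ are independent.
Since $0\notin A_k$, there is a linear form $\ell_k$ on $\langle H_k\rangle$
which equals $1$ on $H_k$.

Let $R$ be the kernel of $\bigoplus\langle H_k\rangle\to V$. If no $\ell_k$
vanished on $R$, then, $K$ being infinite, there would be
$(v_1,\dots,v_s)\in R\otimes K$ with all $\ell_k(v_k)\neq0$. The vectors
$v_k/\ell_k(v_k)\in A_k$ would be dependent. So we may assume that $\ell_s$
vanishes on $R$. It then induces a linear form on $\sum\langle H_k\rangle$, and
by extension one on $V$, which is $1$ on $H_s$ and $0$ on the other $H_k$. Let
$V_{s-1}$ be its kernel, and repeat the argument with $H_1,\dots,H_{s-1}$.
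\end{proof}

\begin{prop}\label{twolower}
If $X$ is acyclic with group $G=(\ZZ/2)^\rho$, then $\rho\geq n+1$.
\end{prop}

\begin{proof}
Let $B_i\subset G^*$ be the set of characters occurring in $H^1(C_i,\OO)$. Every
transversal of the $B_i$ is independent, since a linear relation would give an
invariant class of positive degree in $H^*(Z,\OO)$. If $\rho=n$, lemma
\ref{flag} with $m=0$ shows that some $B_i$ has a single element. Then
$|G_i|=2$, and its generator has fixed points because $C_i/G_i=\PP^1$. This
contradicts lemma \ref{free}, and we conclude by (\ref{lower}).
\end{proof}

Consider now a $2$-system with pentads $P_1,\dots,P_h$, spanning
$G_1,\dots,G_h$, and hexads $H_1,\dots,H_s$. Thus $\dim V=2h+s$. For
$P_i=(p_1,\dots,p_5)$ put
$$\omega_i=\sum_{j<k\leq5}p_j\wedge p_k=\sum_{j<k\leq4}p_j\wedge p_k
\in\Lambda^2G_i,\qquad\Omega=\omega_1\wedge\dots\wedge\omega_h .$$
If $\dim G_i=4$, then $\omega_i$ is nondegenerate on $G_i^*$, its Pfaffian being
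$1+1+1$.

\begin{lemma}\label{pfaff}
We have $\Omega\wedge h_1\wedge\dots\wedge h_s\neq0$ for all $h_k\in H_k$.
\end{lemma}

\begin{proof}
Dividing $V$ by the span of the $h_k$, we may assume $s=0$. Let $I$ be the
augmentation ideal of the group algebra $\FF_2[V]$, and put $x_v=1+[v]$. The map
$v\mapsto x_v$ identifies $\Lambda V$ with the graded algebra
$\bigoplus I^k/I^{k+1}$, and $I^{2h+1}=0$.

For $P_i=(p_1,\dots,p_5)$ let $\theta_i=1+\sum_j[p_j]=\sum_jx_{p_j}$. Expanding
$\prod_j(1+x_{p_j})=1$, we see that $\theta_i$ lies in $I^2$ and has class
$\omega_i$. So $\Omega$ corresponds to $\theta_1\cdots\theta_h\in I^{2h}$. Since
the transversals are independent, the coefficient of $[0]$ in this product is
$1$.
\end{proof}

Thus lemma \ref{flag} applies to the hexads, with $m=2h$. This will suffice
except when $h=2$, where two more arguments are needed.

Call a {\em circuit} a set of six vectors with sum zero whose affine span has
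dimension $4$. Examples are a hexad spanning a space of dimension $5$, and the
set $\Sigma_i=P_i\cup\{0\}$ when $\dim G_i=4$. No four points of a circuit $H$
have sum zero, so
\begin{equation}\label{sidon}
|H\cap(H+v)|\leq2\qquad\mbox{for }v\neq0.
\end{equation}

\begin{lemma}\label{23}
If $\dim G_1=\dim G_2=4$ and $\dim(G_1+G_2)=5$, then
$|\Sigma_1+\Sigma_2|\geq23$.
\end{lemma}

\begin{proof}
The space $U=G_1\cap G_2$ has $8$ elements. A nonzero form on $G_i$ has weight
$2$ or $4$ on $P_i$. So the two cosets of $U$ in $G_i$ divide $\Sigma_i$ into a
set $T_i$ of four points and a set $R_i$ of two points. These sets have the same
sum $u_i\neq0$. The sets $T_1+T_2$, $T_1+R_2$, $R_1+T_2$, $R_1+R_2$ lie in four
different cosets of $U$.

If a vector $v$ in the coset of $T_1+T_2$ is not in $T_1+T_2$, then $v+T_2$ is
the complement of $T_1$ in its coset. By (\ref{sidon}) there is at most one such
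$v$, so $|T_1+T_2|\geq7$. If $u_1\neq u_2$, the other three sets have at least
$6,6,4$ elements, again by (\ref{sidon}). If $u_1=u_2$, they have $8,8,2$
elements, because the sum of $T_i$ is not a sum of two of its points.
\end{proof}

\begin{prop}\label{extremal}
There is no good $2$-system with $h=2$ and $s\geq2$ in which both pentads span
spaces of dimension $4$ and all hexads span spaces of dimension $5$.
\end{prop}

\begin{proof}
Suppose there is one. Take the flag of lemma \ref{flag} and put $L=V_0$, a space
of dimension $4$. Put $W=G_1+G_2$.

{\em Step 1: $\Omega$ is the generator $\lambda$ of $\Lambda^4L$.} In this step
we extend scalars to $K$. For $\tau=(h_1,\dots,h_k)\in A_1\times\dots\times A_k$
let $\pi_\tau\colon V_k\to L$ be the projection killing $h_1,\dots,h_k$. We show
by induction on $k$ that
$$0\neq\Psi\in\Lambda^jV_k,\ j\leq4\quad\Longrightarrow\quad
\pi_\tau\Psi\neq0\ \mbox{ for general }\tau.$$
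The case $k=0$ is trivial. Write $A_k=b+D$, where $D\subset V_{k-1}$ has
dimension $4$, and $\Psi=\Psi_0+\Psi_1\wedge b$ with
$\Psi_0,\Psi_1\in\Lambda V_{k-1}$. For $\tau=(\tau',b+v)$ with $v\in D$ we have
$$\pi_\tau\Psi=\pi_{\tau'}\Psi_0+\pi_{\tau'}\Psi_1\wedge\pi_{\tau'}v .$$
The inductive hypothesis, applied to $\Lambda^4D$, gives $\pi_{\tau'}D=L$ for
general $\tau'$. If $\pi_\tau\Psi$ vanishes identically, we get for such $\tau'$
that $\pi_{\tau'}\Psi_0=0$ and $\pi_{\tau'}\Psi_1\wedge L=0$. As $\Psi_1$ has
degree at most $3$, also $\pi_{\tau'}\Psi_1=0$. By induction
$\Psi_0=\Psi_1=0$, which proves the implication.

Now both $\Omega\wedge h_1\wedge\dots\wedge h_s$ and
$\lambda\wedge h_1\wedge\dots\wedge h_s$ are equal, on all of
$A_1\times\dots\times A_s$, to the $\FF_2$-generator of the top exterior power
of $V$. So $\pi_\tau(\Omega-\lambda)=0$ for all $\tau$, and $\Omega=\lambda$. In
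particular $L\subset W$.

{\em Step 2: $\dim W=5$ and $W\cap V_{s-1}=L$.} The form $\psi$ with kernel
$V_{s-1}$ has weight $0$ or $6$ on each hexad. Since the system is good, $\psi$
does not vanish on $W$. Hence the contractions $x_i=\iota_\psi\omega_i\in G_i$
are not both zero. From $\iota_\psi\Omega=\iota_\psi\lambda=0$ we get
$$x_1\wedge\omega_2=x_2\wedge\omega_1 .$$
For $x\neq0$ the element $x\wedge\omega_i$ is nonzero. The smallest subspace $E$
with $x\wedge\omega_i\in\Lambda^3E$ is $G_i+\langle x\rangle$ if $x\notin G_i$,
and is a hyperplane of $G_i$ if $x\in G_i$. Comparing the two sides, either
$G_1$ and $G_2$ lie in one space of dimension $5$, or they have a common
hyperplane. In both cases $\dim W\leq5$. As $\psi$ vanishes on $L\subset W$ but
not on $W$, step 2 follows.

{\em Step 3: $H_s\subset W$.} For $0\leq k\leq s-1$ put $W_k=W+V_k$. By step 2
this is a flag with $\dim W_k=5+k$ and $W_{s-1}=V$, and
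$H_k\subset W_k\setminus W_{k-1}$ for $1\leq k\leq s-1$. Let
$$S_k=W_k\setminus\bigl(\Sigma_1+\Sigma_2+(H_1\cup\{0\})+\dots
+(H_k\cup\{0\})\bigr).$$
The independence of the transversals gives $H_s\subset S_{s-1}$. It is thus
enough to show, by induction on $k$, that every circuit in $S_k$ lies in $S_0$.

If $v\in S_k\setminus W_{k-1}$, then $v+H_k$ is a circuit in $S_{k-1}$, hence in
$S_0$. Two such vectors $v$ would give $|S_0|\geq10$ by (\ref{sidon}), whereas
$|S_0|\leq32-23$ by lemma \ref{23}. So $S_k$ has at most one point outside the
hyperplane $W_{k-1}$. A circuit, having sum zero, cannot have exactly one point
outside a hyperplane. Therefore every circuit in $S_k$ lies in
$S_k\cap W_{k-1}\subset S_{k-1}$, and the induction is complete.

Finally, since $s\geq2$, we can consider the form with kernel $W_{s-2}$. It has
weight $6$ on $H_{s-1}$ and, by step 3, weight $0$ on all the other blocks. So
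the system is not good.
\end{proof}

\begin{theo}\label{two}
If $X$ is acyclic with group $(\ZZ/2)^\rho$, then $\rho\in\{3,4\}$ for $n=2$,
and $n+1\leq\rho\leq4n-5$ for $n\geq4$.
\end{theo}

\begin{proof}
The lower bound is proposition \ref{twolower}. A pentad spans at most $4$
dimensions and a hexad at most $5$, so
$$\rho\leq4h+5s-(2h+s)=4n-2h .$$
This suffices for $h\geq3$. For $h=2$ it suffices if $n=2$, while for $n\geq4$
equality is excluded by proposition \ref{extremal}. If $h=1$, the flag of lemma
\ref{flag} shows that $H_1$ spans at most $3$ dimensions and $H_2$, if present,
at most $4$. Hence $\rho\leq4$ for $n=2$ and $\rho\leq4n-5$ for $n\geq4$. The
case $h=0$ does not occur, since the form with kernel $V_{s-1}$ would have
weight $2$ on no block.
\end{proof}

\section{Some new fake products of projective lines}

To finish the proof of theorem \ref{main} it is enough, by proposition
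\ref{dict} and by taking products, to construct good $p$-systems of all the
permitted ranks. Throughout, $n\geq2$ is even. We write down the extreme cases
explicitly, and reach the intermediate ones with the following construction.

\begin{lemma}\label{twist}
Let $V'$, $V''$ carry good $p$-systems of ranks $\rho'$, $\rho''$, with
$\dim V'\geq2$. Put $\mu=\sum_k\min(2,\,r_k-1-\dim G''_k)$, where $r_k$ and
$G''_k$ are the lengths and the spans of the blocks of $V''$. Then
$V'\oplus V''$ carries good $p$-systems, with as many blocks as the two given
systems together, of every rank from $\rho'+\rho''$ to $\rho'+\rho''+\mu$.
\end{lemma}

\begin{proof}
Keep the blocks of $V'$. Replace each block $(a_1,\dots,a_r)$ of $V''$ by
$(a_1+v_1,\dots,a_r+v_r)$, with $v_j\in V'$ and $\sum v_j=0$. Reducing modulo
$V'$ we see that the transversals are independent. A form which is nonzero on
$V'$ has weight $2$ on a block of $V'$, and a nonzero form vanishing on $V'$ has
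weight $2$ on a modified block. So the system is good.

The $v_j$ define an arbitrary linear map $\FF_p^r\to V'$ killing $(1,\dots,1)$.
The dimension of the span of the block grows by the rank of this map on the
space of relations among the $a_j$. For the $k$-th block this rank can be any
number between $0$ and $\min(2,\,r_k-1-\dim G''_k)$.
\end{proof}

\subsection{$G=(\ZZ/3)^\rho$ and $G=(\ZZ/5)^n$}

{\bf Example 1.} Let $V$ have basis $e_1,\dots,e_n$ and put $e_{n+1}=2e_1$. Take
\begin{align*}
F_i&=(e_i,\ -e_i,\ e_i+e_{i+1},\ -e_i-e_{i+1})&&\mbox{if }p=3,\\
F_i&=(e_i+e_{i+1},\ e_i-e_{i+1},\ -2e_i)&&\mbox{if }p=5.
\end{align*}
(A cyclic pattern of this kind over $\FF_5$ is also used in \cite{Ru} to obtain
free actions.) Up to scalars a transversal consists of vectors $e_i+c_ie_{i+1}$,
with $c_i\in\{0,1\}$ for $p=3$ and $c_i\in\{0,\pm1\}$ for $p=5$. Its determinant
is $1-2\prod c_i\neq0$.

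Suppose that $\psi\neq0$ has weight $2$ on no block. Then $\psi(e_i)=0$ implies
$\psi(e_{i+1})=0$, so all $\psi(e_i)$ are nonzero. The ratios
$\psi(e_{i+1})/\psi(e_i)$ must all be $1$ if $p=3$, and $\pm2$ if $p=5$. Their
product is then $1$, respectively $\pm1$ since $n$ is even. But this product is
$2$. So the system is good, and its rank is $n$.

This settles $p=5$. For $p=3$ and $n\geq4$, apply lemma \ref{twist} to the
systems of example 1 with $2$ blocks and with $n-2$ blocks. Here $\mu=n-2$, and
we obtain all ranks from $n$ to $2n-2$.

\bigskip

\begin{proof}[Proof of theorem \ref{fake}]
Let $X$ be the variety of example 1 for $p=5$. By theorem \ref{split} each
covering $C_i\to C_i/G=\PP^1$ has three branch points. So
$H^1(X,T_X)=\bigoplus H^1(C_i,T_{C_i})^G=0$, and $X$ is rigid.

Suppose that $X=Y\times Y'$ with factors of positive dimension. As $b_1(X)=0$,
the fibre class of the $i$-th map $X\to\PP^1$ is a sum $y+y'$ of classes from
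$Y$ and $Y'$. Its square is zero, so $y\otimes y'=0$, and the map factors
through $Y$ or through $Y'$. Thus the Galois covering $X\to(\PP^1)^n$, with
group $V$, is the product of coverings $Y\to(\PP^1)^J$ and $Y'\to(\PP^1)^{J'}$,
for a partition of the indices into nonempty sets $J,J'$.

Put $V_J=\sum_{i\in J}G_i$. The degree of the first covering is the number of
components of a general fibre of $X\to(\PP^1)^J$, which is $|V/V_{J'}|$.
Likewise the second has degree $|V/V_J|$. Their product is $|V|$, whence
$V=V_J\oplus V_{J'}$. This is impossible, since $e_{i+1}\in G_i\cap G_{i+1}$ for
all $i<n$.
\end{proof}

\subsection{$G=(\ZZ/2)^\rho$}

In each example we assume that $\psi$ has weight $2$ on no block, and show that
$\psi=0$. Note that on three vectors with sum zero a form has weight $0$ or $2$.

\bigskip

{\bf Example 2 ($n=2$, rank $4$).} This is the case $G=(\ZZ/2)^4$ of \cite{BC}.
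Take a pentad $(p_j)_{j\in\ZZ/5}$ spanning $V=\FF_2^4$, and the pentad
$(p_j+p_{j+1})_j$. They are disjoint and both span $V$. A nonzero form has
weight $2$ or $4$ on the first, and in the latter case it has weight $2$ on the
second.

\bigskip

{\bf Example 3 (rank $n+1$).} Let $m=n-1$, an odd number. Let $V$ have basis
$e_0,\dots,e_m,v_1,\dots,v_m$, and put $v=\sum v_k$. Take
\begin{align*}
P_k&=(v_k+e_{k-1},\ v_k+e_k,\ e_{k-1}+e_k,\ e_k,\ e_k),\qquad1\leq k\leq m,\\
H&=(e_0,\ e_0,\ v,\ v,\ v+e_0+e_m,\ v+e_0+e_m).
\end{align*}
A relation in a transversal which involves $v$ or $v+e_0+e_m$ must involve one
of the first two entries of every $P_k$. Its terms then contain an odd number of
vectors $e_j$ in total, which is impossible. Any other relation involves only
$e_0$ and vectors $e_k$ or $e_{k-1}+e_k$, at most one for each $k$, and so is
trivial.

Put $\varepsilon_k=\psi(e_k)$. The condition on $P_k$ says that
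$\varepsilon_k=0$ implies $\varepsilon_{k-1}=\psi(v_k)=0$, and that
$\varepsilon_{k-1}=\varepsilon_k=1$ implies $\psi(v_k)=0$. So $\varepsilon_m=0$
gives $\psi=0$. Let $\varepsilon_m=1$. If $\varepsilon_0=0$, the weight on $H$
is $2$. If $\varepsilon_0=1$, then all $\varepsilon_k$ are $1$ and $\psi(v)=0$,
and again the weight on $H$ is $2$.

All blocks span $3$ dimensions, so the rank is $3n-(2n-1)=n+1$.

\bigskip

{\bf Example 4 (rank $2n-1$).} Again let $m=n-1$. Let $V$ have basis
$x,y,e_1,\dots,e_m$, and put $e_0=x+y$, $L=\langle x,y\rangle$. Take
\begin{align*}
P&=(x,\ y,\ x+y,\ e_m,\ e_m),\\
H_k&=e_k+(e_{k-1},\ e_{k-1},\ x,\ x,\ y,\ y),\qquad1\leq k\leq m,
\end{align*}
where $e_k$ is added to each entry. A transversal $h_1,\dots,h_m$ of the hexads
spans a complement to $L$. Modulo this complement, $e_k$ is congruent to
$e_{k-1}$, $x$ or $y$. So every entry of $P$ is congruent to a nonzero vector of
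$L$, and the transversals are independent.

Put $\varepsilon_k=\psi(e_k)$ and distinguish two cases.

a) $\psi(x)\neq\psi(y)$. The condition on $H_k$ gives
$\varepsilon_k\neq\varepsilon_{k-1}$. Since $\varepsilon_0=1$ and $m$ is odd,
$\varepsilon_m=0$ and the weight on $P$ is $2$.

b) $\psi(x)=\psi(y)=c$. The condition on $P$ gives $\varepsilon_m=c$, and the
condition on $H_k$ says that $\varepsilon_k=c$ implies $\varepsilon_{k-1}=c$. So
all $\varepsilon_k$ equal $c$. As $\varepsilon_0=0$, we get $\psi=0$.

All blocks span $3$ dimensions, so the rank is $3n-(n+1)=2n-1$.

\bigskip

{\bf Example 5 (rank $4n-5$).} Let $n\geq4$ and $s=n-2$. Let $V$ have basis
$x,y,z,u,e_1,\dots,e_s$, and put $e_0=x+y+z$, $L=\langle x,y,z,u\rangle$. Take
\begin{align*}
P_1&=(u,\ z,\ u+z,\ x+y,\ x+y),\\
P_2&=(x,\ y,\ x+y+u,\ e_s,\ e_s+u),\\
H_k&=e_k+(e_{k-1},\ e_{k-1}+u,\ x,\ x+z,\ y,\ y+z+u),\qquad1\leq k\leq s.
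\end{align*}
A transversal of the hexads spans a complement to $L$. By induction on $k$, the
vectors $e_k$ and $e_k+u$ are congruent modulo this complement to elements of
$$(x+\langle u,z\rangle)\ \cup\ (y+\langle u,z\rangle)\ \cup\
(x+y+z+\langle u\rangle).$$
Hence every entry of $P_2$ is congruent to a nonzero vector of $L$ which is not
in $P_1$, and the transversals are independent.

Put $\varepsilon_k=\psi(e_k)$. There are three cases.

a) $\psi(u)=1$. The condition on $P_1$ gives $\psi(x+y)=1$, and then the weight
on $P_2$ is $2$.

b) $\psi(u)=0$, $\psi(z)=1$. Again $\psi(x+y)=1$, so $\varepsilon_0=0$. The
condition on $H_k$ gives $\varepsilon_k\neq\varepsilon_{k-1}$. Since $s$ is
even, $\varepsilon_s=0$ and the weight on $P_2$ is $2$.

c) $\psi(u)=\psi(z)=0$. The condition on $P_1$ gives $\psi(x)=\psi(y)=c$, so
$\varepsilon_0=0$, and the condition on $P_2$ gives $\varepsilon_s=c$. As in
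case b) of example 4, it follows that $\psi=0$.

The pentads span $3$ and $4$ dimensions. The differences of the entries of $H_k$
span $\langle u,z,x+y,e_{k-1}+x\rangle$, which has dimension $4$ also for $k=1$,
so $H_k$ spans $5$ dimensions. The rank is therefore $7+5s-(s+4)=4n-5$.

\bigskip

\begin{proof}[End of the proof of theorem \ref{main}]
The conditions are necessary by theorem \ref{split}, subsection 4.1 and theorems
\ref{three} and \ref{two}. Only the existence for $p=2$ remains.

For $n=2$, examples 3 and 2 have ranks $3$ and $4$. For $n\geq4$ we apply lemma
\ref{twist}, taking for $V'$ either of these two systems. If $V''$ is example 3
with $n-2$ blocks, then $\rho''=\mu=n-1$, and we get all ranks from $n+2$ to
$2n+2$. If $V''$ is example 4 with $n-2$ blocks, then $\rho''=\mu=2n-5$, and we
get all ranks from $2n-2$ to $4n-6$. The two remaining values, $n+1$ and $4n-5$,
are given by examples 3 and 5.
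\end{proof}

\begin{thebibliography}{Cat00}

\bibitem[BC]{BC} I. Bauer, F. Catanese, {\em Some new surfaces with
$p_g=q=0$.} arXiv:math/0310150.

\bibitem[BCG]{BCG} I. Bauer, F. Catanese, F. Grunewald, {\em The classification
of surfaces with $p_g=q=0$ isogenous to a product of curves.} Pure Appl. Math.
Q. {\em 4} (2008), 547--586.

\bibitem[BP]{BP} I. Bauer, R. Pignatelli, {\em The classification of minimal
product-quotient surfaces with $p_g=0$.} arXiv:1006.3209.

\bibitem[Cat00]{cat00} F. Catanese, {\em Fibred surfaces, varieties isogenous to
a product and related moduli spaces.} Amer. J. Math. {\em 122} (2000), 1--44.

\bibitem[Dz]{Dz} A. D\v{z}ambi\'c, {\em Varieties of general type with the same
Betti numbers as $\PP^1\times\PP^1\times\dots\times\PP^1$.} Geom. Topol.
{\em 19} (2015), 2257--2276.

\bibitem[DT]{DT} A. D\v{z}ambi\'c, A. Thillaisundaram, {\em Varieties isogenous
to a higher product with prescribed numerical invariants.} arXiv:2503.08499.

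\bibitem[FGR]{FGR} F. Fallucca, C. Gleissner, N. Ruhland, {\em On rigid
varieties isogenous to a product of curves.} arXiv:2504.11032.

\bibitem[FG]{FG} D. Frapporti, C. Gleissner, {\em On threefolds isogenous to a
product of curves.} arXiv:1412.6365.

\bibitem[Gl]{Gl} C. Gleissner, {\em Mixed threefolds isogenous to a product.}
arXiv:1703.02316.

\bibitem[MP]{MP} M. Masuda, T. Panov, {\em Semifree circle actions, Bott towers
and quasitoric manifolds.} Sb. Math. {\em 199} (2008), 1201--1223.

\bibitem[Ra]{Ra} R. Rado, {\em A theorem on independence relations.} Quart. J.
Math. Oxford {\em 13} (1942), 83--89.

\bibitem[Ru]{Ru} N. Ruhland, {\em On the Beauville dimension of finite abelian
groups.} arXiv:2611.24773.

\end{thebibliography}
\end{document}
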